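# Sharp Strichartz inequalities on anti-de Sitter space

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the best constant $S$ in the Strichartz inequality $\|u\|_p^p\le S\,N(u)^{p/2}$ for positive frequency solutions of $\Box u=\lambda(\lambda-d)u$ on $(d+1)$-dimensional anti-de Sitter space, where $N$ is the Klein–Gordon charge. For every even Strichartz exponent and every mass for which the lowest mode lies in $L^p$, we show that the lowest mode is a maximizer if and only if
$$(d(p-2)-4)\,\lambda\le 4 .$$
In this range we find all maximizers. Outside it, and for $d\ge2$, the best constant equals Foschi's constant for Minkowski space and is not attained.

**Keywords:** Strichartz inequality, anti-de Sitter space, maximizer, holomorphic discrete series, formal dimension, linearization formula.

**AMS classification:** 35L05, 42B37, 43A85, 22E46.

## Introduction

Let $M=\mathbb R\times\mathbb R^d$ be the universal cover of the hyperboloid $SO(2,d)/SO(1,d)$, with metric
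$$-\langle x\rangle^2dt^2+dx^2-\langle x\rangle^{-2}(x\cdot dx)^2,\qquad \langle x\rangle=\sqrt{1+|x|^2}.$$
Its volume element is $dt\,dx$. Put $h=d/2$ and let $\lambda>\max(0,h-1)$. The Klein–Gordon equation $\Box u=\lambda(\lambda-d)u$ has the *lowest mode* $e^{-i\lambda t}\langle x\rangle^{-\lambda}$. Its translates under isometries, the *coherent states*, span a dense subspace of the Hilbert space $\mathcal E_\lambda$ of positive frequency solutions. The squared norm of $\mathcal E_\lambda$ is the charge
$$N(u)=i\int_{\mathbb R^d}(\bar u\,\partial_tu-u\,\partial_t\bar u)\,\langle x\rangle^{-2}dx .$$
Every $u\in\mathcal E_\lambda$ satisfies $|u(t+\pi,-x)|=|u(t,x)|$, so the natural Strichartz constant is
$$S=\sup_{0\ne u\in\mathcal E_\lambda}\frac{1}{N(u)^{p/2}}\int_0^\pi\!\!\int_{\mathbb R^d}|u|^p\,dx\,dt .$$
Scaling imposes $(d-1)p\le2(d+1)$, and integrability of the lowest mode imposes $p\lambda>d$. The problem is to find $S$ and the maximizers. The latter are also the ground states of the resonant system, with Hamiltonian $\|u\|_p^p$ and conserved charge $N$, that approximates small nonlinear waves on $M$.

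For the wave equation on Minkowski space the problem was solved by Foschi at the even exponents $(d,p)=(2,6),(3,4)$ (cf. [Fo07]). For the flat Klein–Gordon equation at these exponents there are no maximizers (cf. [Qu15]). On $M$ the only cases known to us rest on conformal invariance. For $(d,p,\lambda)=(2,6,\frac12)$ and $(3,4,1)$ the sharp inequality is Foschi's, restricted to even solutions on the Einstein cylinder. For radial solutions and $(d,p,\lambda)=(3,4,2)$ it is equivalent to the energy bound of Bizoń, Hunik-Kostyra and Pelinovsky [BHP19, Th. 2].

In this paper we treat all masses and all even exponents $p=2k\geq4$, without symmetry assumptions. The lowest mode gives the value
$$S_0=\pi^{h+1}\,\frac{\Gamma(k\lambda-h)}{\Gamma(k\lambda)}\left(\frac{\Gamma(\lambda)}{2\pi^h\,\Gamma(\lambda-h+1)}\right)^{k}.$$
Our main result (cf. Theorem IV.2) is that
$$S=S_0\iff(d(p-2)-4)\,\lambda\le4 .$$
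For $d\ge2$ we obtain the following complete picture.

| $(d,p)$ | $\lambda$ | $S$ | maximizers |
|---|---|---|---|
| $(2,4)$ | $\lambda>\frac12$ | $\frac1{4(2\lambda-1)}$ | coherent states |
| $(2,6)$ | $\frac13<\lambda<1$ | $\frac1{8\pi(3\lambda-1)}$ | coherent states |
| $(2,6)$ | $\lambda=1$ | $\frac1{16\pi}$ | a larger explicit family |
| $(2,6)$ | $\lambda>1$ | $\frac1{16\pi}$ | none |
| $(3,4)$ | $\frac34<\lambda<2$ | $S_0$ | coherent states |
| $(3,4)$ | $\lambda=2$ | $\frac1{8\pi}$ | a larger explicit family |
| $(3,4)$ | $\lambda>2$ | $\frac1{8\pi}$ | none |

The numbers $\frac1{16\pi}$ and $\frac1{8\pi}$ are Foschi's constants in our normalization. For $d=1$ every even $p$ is allowed, and the coherent states are the maximizers exactly when $(p-6)\lambda\le4$. We also treat solutions with both signs of frequency (cf. Theorem IV.4). We do not treat exponents other than even integers, and for $d=1$ we do not determine $S$ above the threshold.

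The key step is the *Product Formula* (cf. Theorem II.2). A product of $k$ solutions is a sum of solutions with parameters $k\lambda+2n$. These belong to the holomorphic discrete series of $M$, so their $L^2$-norms are given by orthogonality relations and formal dimensions (cf. [Kr01, Sect. III]). This yields
$$\frac{\|u\|_p^p}{N(u)^k}=\sum_{n\ge0}\sigma_n\,\|P_nf^{\otimes k}\|^2 ,$$
where $f$ is a unit vector representing $u$ and the $P_n$ are mutually orthogonal projections. It remains to locate the largest $\sigma_n$ and to decide which pure tensors reach it.

Writing an even Strichartz norm as a quadratic form on a tensor power goes back to [Fo07] and [HZ06]. Van Haastrecht and Zhang use tensor powers and formal degrees for Wehrl inequalities on Hermitian groups (cf. [vHZ25]). There only the top component contributes, whereas here all $n$ do. For $k=2$ the $\sigma_n$ are proportional to energy shifts familiar in physics (cf. [HPPS09], [FiKa12]), and we use the product expansion of [BEGMP12] and [FiKa12]. For $d=1$ and general $k$ we have no closed form for $\sigma_n$. We compare them by means of a differential operator which reduces the question to the case of two factors (cf. Proposition III.2).

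## I. Solutions of positive frequency

In this section we realize $\mathcal E_\lambda$ by generalized matrix coefficients of a lowest weight representation, and we record the orthogonality relations. All parameters $\lambda,\mu$ are assumed to exceed $\max(0,h-1)$.

### Lowest weight modules

Let $w\cdot w=\sum w_j^2$ and let $D=\{\zeta\in\mathbb C^d: |\zeta|<1,\ 1-2|\zeta|^2+|\zeta\cdot\zeta|^2>0\}$ be the Lie ball. We recall the following facts from [FaKo90]. The functions
$$K_\zeta(w)=\big(1-2w\cdot\bar\zeta+(w\cdot w)\overline{\zeta\cdot\zeta}\big)^{-\lambda}$$
form the reproducing kernel of a Hilbert space $\mathcal H_\lambda$ of holomorphic functions on $D$. The space $\mathcal P_\lambda$ of polynomials is dense, and different degrees are orthogonal. The universal cover $G$ of $SO_0(2,d)$ acts by a unitary representation $\pi_\lambda$, which permutes the lines $\mathbb CK_\zeta$ transitively. The derived action is generated by
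$$\partial_j=\frac{\partial}{\partial w_j},\qquad E=\lambda+w\cdot\partial,\qquad R_j=2w_jE-(w\cdot w)\partial_j ,$$
and $R_j$ is adjoint to $\partial_j$. Since only constants are killed by all $\partial_j$, the monomials in the $R_j$ applied to $1$ span $\mathcal P_\lambda$.

**Lemma I.1.** *Let $B$ be a sesquilinear form on $\mathcal P_\lambda\times\mathcal P_\mu$ for which $E$ is symmetric and $R_j$, $\partial_j$ are adjoint to each other. Then $B=0$ if $\lambda\ne\mu$, and $B=B(1,1)\langle\cdot,\cdot\rangle$ if $\lambda=\mu$.*

**Proof.** Write both arguments by means of the $R_j$ and move these operators across, first from the left and then from the right. This shows that $B$ vanishes if $B(1,1)$ does. The symmetry of $E$ gives $(\lambda-\mu)B(1,1)=0$. If $\lambda=\mu$, consider $B-B(1,1)\langle\cdot,\cdot\rangle$. ∎

We put
$$F_\lambda(s)={}_2F_1(\lambda,h;\lambda-h+1;s),\qquad f_c^\lambda(w)=(1+c\,w\cdot w)^{-\lambda}.$$
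The formulas
$$\sum_jR_j^2(w\cdot w)^m=4(\lambda+m)(\lambda+m+1-h)(w\cdot w)^{m+1},\qquad \sum_j\partial_j^2(w\cdot w)^{m+1}=4(m+1)(m+h)(w\cdot w)^m$$
determine the norms of the powers of $w\cdot w$ and give
$$\|f_c^\lambda\|^2=F_\lambda(|c|^2).\tag{1.1}$$
The $m$-th Taylor coefficient of $F_\lambda$ is asymptotic to a positive multiple of $m^{d-2}$. Thus $f_c^\lambda\in\mathcal H_\lambda$ if and only if $|c|<1$.

**Definition I.2.** For $(t,x)\in M$ we define the power series
$$\nu_{t,x}(w)=e^{i\lambda t}\langle x\rangle^{-\lambda}\big(1-2e^{it}\langle x\rangle^{-1}x\cdot w+e^{2it}\,w\cdot w\big)^{-\lambda}.$$
For $f\in\mathcal P_\lambda$ we set $u_f(t,x)=\langle f,\nu_{t,x}\rangle$, which is a finite sum. We write $E_\lambda$ for the space of these functions. Note that $\nu_{0,0}=f_1^\lambda$ is the $SO_0(1,d)$-fixed generalized vector. ∎

The complexified Killing fields of $M$ are generated by $\partial_t$, by
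$$L_j=e^{it}\Big(\langle x\rangle\frac{\partial}{\partial x_j}+i\frac{x_j}{\langle x\rangle}\frac\partial{\partial t}\Big),$$
and by the complex conjugates $\bar L_j$.

**Lemma I.3.** *The following assertions hold:*

(i) *If $f$ is homogeneous of degree $m$, then $u_f$ is $e^{-i(\lambda+m)t}\langle x\rangle^{-\lambda}$ times a polynomial in $x/\langle x\rangle$ of parity $(-1)^m$. The function $u_1$ is the lowest mode.*

(ii) *We have $u_{Ef}=i\partial_tu_f$, $\ u_{\partial_jf}=L_ju_f$ and $u_{R_jf}=-\bar L_ju_f$. The map $f\mapsto u_f$ is injective, and each $u_f$ solves the Klein–Gordon equation.*

(iii) *We have $N(u_f)=\|f\|^2/C_\lambda$ with $C_\lambda=\Gamma(\lambda)/\big(2\pi^h\Gamma(\lambda-h+1)\big)$.*

**Proof.** (i) This is clear from the definition.

(ii) The first formula follows from (i). Write $\nu_{t,x}=A^{-\lambda}$ with $A=\langle x\rangle(e^{-it}+e^{it}w\cdot w)-2x\cdot w$. Then $L_jA=-\partial_jA$ and
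$$\bar L_jA=2x_j\,w\cdot w-2e^{-it}\langle x\rangle w_j=2w_j\big((w\cdot\partial)A-A\big)-(w\cdot w)\partial_jA .$$
Hence $L_j\nu=-\partial_j\nu$ and $\bar L_j\nu=R_j\nu$, which gives the other two formulas. The kernel of $f\mapsto u_f$ is a submodule not containing $1$, so it is zero. Finally, $u_1$ is a solution, and Killing fields commute with $\Box$.

(iii) The Klein–Gordon current of two solutions is conserved. Thus the Killing fields are skew for $N$ up to a boundary term on $|x|=R$. By (i) this term is $O(R^{d-2\lambda-2})$, because the leading terms of the radial Wronskian cancel. It tends to zero, so Lemma I.1 applies. It remains to note that $N(u_1)=2\lambda\int\langle x\rangle^{-2\lambda-2}dx=1/C_\lambda$. ∎

The space $E_\lambda$ is the usual span of normal modes with decay $\langle x\rangle^{-\lambda}$ (cf. [BF82]). Its completion is $\mathcal E_\lambda$, and $f\mapsto u_f$ extends to a $G$-equivariant bijection $\mathcal H_\lambda\to\mathcal E_\lambda$. The coherent states are the multiples of
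$$u_{K_\zeta}(t,x)=\Big(\langle x\rangle\big(e^{it}+e^{-it}\,\overline{\zeta\cdot\zeta}\big)-2x\cdot\bar\zeta\Big)^{-\lambda},\qquad\zeta\in D.$$

### Orthogonality relations

For functions on $M$ we write
$$(\varphi|\psi)=\lim_{T\to\infty}\frac\pi T\int_0^T\!\!\int_{\mathbb R^d}\varphi\bar\psi\,dx\,dt ,$$
and we define $\|\varphi\|_p^p$ as the same mean of $|\varphi|^p$. For products of positive frequency solutions, the mean of the modulus to any power is the integral over $0\le t\le\pi$, by Lemma I.3(i).

For $\lambda,\mu>h$ the next result is an instance of the orthogonality relations [Kr01, Prop. III.2], and $1/I(\lambda)$ is the formal dimension. We need a slightly larger range.

**Proposition I.4.** *Let $\lambda+\mu>d$. If $\lambda\neq\mu$, then $(E_\lambda|E_\mu)=0$. If $\lambda=\mu$, then*
$$(u_f|u_g)=I(\lambda)\langle f,g\rangle,\qquad I(\lambda)=\pi^{h+1}\frac{\Gamma(\lambda-h)}{\Gamma(\lambda)} .$$

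**Proof.** By Lemma I.3(i), the integral over $x$ converges and is a finite sum of exponentials in $t$. The fields $L_j$ are divergence free. On integrating by parts, time derivatives have mean zero and the boundary term on $|x|=R$ is $O(R^{d-\lambda-\mu})$. Thus Lemma I.1 applies, and $(u_1|u_1)=\pi\int\langle x\rangle^{-2\lambda}dx=I(\lambda)$. ∎

## II. Products of solutions

In this section we decompose a product of solutions and compute its $L^2$-norm. We fix an integer $k\geq1$ and put $\kappa=k\lambda$ and $\kappa_n=\kappa+2n$.

**Proposition II.1.** *Let $V\subseteq\mathcal P_\lambda^{\otimes k}$ be the span of the homogeneous components of all $\nu_{t,x}^{\otimes k}$. Then $V$ is an orthogonal sum of submodules $V_n$, $n\ge0$, with orthogonal projections $P_n$, such that the following assertions hold:*

(i) *There are numbers $a_n\ge0$ and module maps $T_n:\mathcal P_\lambda^{\otimes k}\to\mathcal P_{\kappa_n}$ with $T_n^*T_n=a_nP_n$ and*
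$$u_{f_1}\cdots u_{f_k}=\sum_nu_{T_n(f_1\otimes\cdots\otimes f_k)} .$$

(ii) *For $|c|<1$ the vector $(f_c^\lambda)^{\otimes k}$ lies in $\overline V$, and $\|P_n(f_c^\lambda)^{\otimes k}\|^2=a_n|c|^{2n}F_{\kappa_n}(|c|^2)$. In particular,*
$$F_\lambda(s)^k=\sum_{n\ge0}a_ns^nF_{\kappa_n}(s).\tag{2.1}$$

**Proof.** (i) The multiplication map $\mathsf m(\Phi)(t,x)=\langle\Phi,\nu_{t,x}^{\otimes k}\rangle$ is equivariant by the Leibniz rule. Its kernel is a graded submodule with orthogonal complement $V$. So $V$ is a graded submodule on which $\mathsf m$ is injective.

Suppose that $0\ne\Phi\in V$ has degree $j$ and is killed by all lowering operators. Then $\mathsf m(\Phi)=e^{-i(\kappa+j)t}\varphi(x)$, and the equations $L_i\mathsf m(\Phi)=0$ force $\varphi$ to be a nonzero multiple of $\langle x\rangle^{-\kappa-j}$. Since $\varphi$ has parity $(-1)^j$, we get $j=2n$. Moreover $\Phi$ is unique up to a scalar.

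Let $V_n$ be the module generated by $\Phi$, and put $V_n=0$ if there is no such $\Phi$. If $V_n\neq0$, then $\mathsf m$ maps it isomorphically onto $E_{\kappa_n}\cong\mathcal P_{\kappa_n}$. This defines $T_n$ on $V_n$, and we extend it by zero. By Lemma I.1 the $V_n$ are mutually orthogonal and $T_n$ is a multiple of an isometry on $V_n$. The orthogonal complement of $\sum V_n$ in $V$ is a graded submodule without a nonzero vector of lowest degree, so it is zero.

(ii) Evaluating (i) at $(t,x)=(0,0)$ gives $(f_1^\lambda)^{\otimes k}=\sum_nT_n^*f_1^{\kappa_n}$, degree by degree. The map $T_n^*$ raises degrees by $2n$. Multiplying the part of degree $2j$ by $c^j$ therefore gives
$$(f_c^\lambda)^{\otimes k}=\sum_nc^n\,T_n^*f_c^{\kappa_n}.$$
Now use $T_nT_n^*=a_n\,\mathrm{id}$ and (1.1). ∎

**Theorem II.2.** (The Product Formula) *Suppose that $2\kappa>d$, and put*
$$\sigma_n=C_\lambda^k\,a_n\,I(\kappa_n).$$
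*Then for $f_1,\dots,f_k\in\mathcal P_\lambda$ we have*
$$\|u_{f_1}\cdots u_{f_k}\|_2^2=C_\lambda^{-k}\sum_{n\ge0}\sigma_n\|P_n(f_1\otimes\cdots\otimes f_k)\|^2 .\tag{2.2}$$
*If $(\sigma_n)$ is bounded, then (2.2) holds on $\mathcal H_\lambda$. In this case, for $p=2k$ and $\|f\|=1$,*
$$\frac{\|u_f\|_p^p}{N(u_f)^k}=\sum_{n\geq0}\sigma_n\|P_nf^{\otimes k}\|^2\le\sup_n\sigma_n .\tag{2.3}$$
*Moreover $\sigma_0=S_0$.*

**Proof.** Formula (2.2) follows from Propositions II.1(i) and I.4. If $(\sigma_n)$ is bounded, then (2.2) shows that $f\mapsto u_f$ is bounded into $L^p([0,\pi]\times\mathbb R^d)$. Hence both sides of (2.2) are continuous in the $f_j$. Now (2.3) follows from Lemma I.3(iii). Finally, $a_0=1$ by (2.1). ∎

The $a_n$ are determined by (2.1). For two factors they are known (cf. [BEGMP12], [FiKa12]). A short proof is given in the Appendix.

**Lemma II.3.** *We have $F_\lambda F_\mu=\sum_{n\geq0}a_n(\lambda,\mu)\,s^nF_{\lambda+\mu+2n}$, where*
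$$a_n(\lambda,\mu)=\frac{(h)_n}{n!}\,\frac{(\lambda)_n(\mu)_n}{(\lambda-h+1)_n(\mu-h+1)_n}\,\frac{(\lambda+\mu+n-2h+1)_n}{(\lambda+\mu+n-h)_n}>0 .$$

Iterating the lemma, we see that all $a_n$ in (2.1) are positive when $k\ge2$. For $\mu=\lambda$ the rules $(z+n)_n=(z)_{2n}/(z)_n$ and $(2z)_{2n}=4^n(z)_n(z+\frac12)_n$ give the identity of rational functions
$$a_n(\lambda,\lambda)\frac{(2\lambda-h)_{2n}}{(2\lambda)_{2n}}=\frac{(h)_n(\lambda)_n(\lambda-h+\frac12)_n(2\lambda-h)_n}{n!\,(\lambda-h+1)_n(\lambda+\frac12)_n(2\lambda-2h+1)_n}.\tag{2.4}$$
For $k=2$ the left hand side is $\sigma_n/\sigma_0$.

## III. The coefficients $\sigma_n$

From now on $p=2k\ge4$, $(d-1)p\le2(d+1)$ and $p\lambda>d$. Thus either $d=1$, or $(d,p)$ is one of $(2,4),(2,6),(3,4)$. In all cases $\lambda>\max(0,h-1)$. We put
$$\delta=(d(p-2)-4)\lambda$$
and determine how the sequence $(\sigma_n)$ depends on the sign of $\delta-4$.

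### Dimensions two and three

**Proposition III.1.** *Let $d\ge2$.*

(i) *If $\delta<4$, then $\sigma_n<\sigma_0$ for all $n\ge1$.*

(ii) *If $\delta=4$, then $(\sigma_n)$ is constant.*

(iii) *If $\delta>4$, then $(\sigma_n)$ is strictly increasing.*

*In cases (ii) and (iii) the limit of $(\sigma_n)$ is $\frac1{16\pi}$ for $d=2$ and $\frac1{8\pi}$ for $d=3$.*

**Proof.** Let $d=2$. Then $F_\lambda=(1-s)^{-1}$ for all $\lambda$, so $a_n=(k-1)_n/n!$. Also $C_\lambda=1/(2\pi)$ and $I(\kappa)=\pi^2/(\kappa-1)$. Hence
$$\sigma_n=\frac1{4(2\lambda+2n-1)}\quad(p=4),\qquad\sigma_n=\frac{n+1}{8\pi(3\lambda+2n-1)}\quad(p=6).$$
In the first case $\delta=0$ and the sequence decreases. In the second case $\delta=4\lambda$, and $\sigma_{n+1}-\sigma_n$ has the sign of $\lambda-1$.

Let $d=3$, so that $\delta=2\lambda$ and $\lambda>\frac34$. We have
$$\sigma_0=\frac{\Gamma(\lambda)^2\,\Gamma(2\lambda-\frac32)}{4\sqrt\pi\,\Gamma(\lambda-\frac12)^2\,\Gamma(2\lambda)} .$$
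By (2.4) and the duplication formula, for $n\ge1$,
$$\sigma_n=\frac1{8\pi}\,\frac{\Gamma(n+\frac32)\Gamma(n+\lambda)\Gamma(n+\lambda-1)\Gamma(n+2\lambda-\frac32)}{\Gamma(n+1)\Gamma(n+\lambda-\frac12)\Gamma(n+\lambda+\frac12)\Gamma(n+2\lambda-2)} .$$
The arguments in the numerator and in the denominator have the same sum, so $\sigma_n\to\frac1{8\pi}$. From (2.4) we also get
$$\frac{\sigma_{n+1}}{\sigma_n}=1+\frac{(n+\lambda-\frac14)(\lambda-1)(\lambda-2)}{(n+\lambda-\frac12)(n+\lambda+\frac12)(n+1)(n+2\lambda-2)},$$
where $(\lambda-1)/(n+2\lambda-2)$ is to be read as $\frac12$ for $n=0$. This proves all assertions for $\lambda>1$.

For $\frac34<\lambda\le1$ the sequence $(\sigma_n)_{n\ge1}$ is non-decreasing, hence bounded by $\frac1{8\pi}$. With $\psi=\Gamma'/\Gamma$ we have
$$\frac12\,\frac{d}{d\lambda}\log\sigma_0=\int_{\lambda-1/2}^{\lambda}\psi'-\int_{2\lambda-3/2}^{2\lambda}\psi'<0,$$
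because $\psi'>0$ and the second interval contains the first. So $\sigma_0$ is at least its value at $\lambda=1$, which is $\frac1{4\pi}$. ∎

### Dimension one

Here $k$ is arbitrary, and $\delta\le4$ means $(k-3)\lambda\le2$.

**Proposition III.2.** *Let $d=1$. Then $\sigma_n\to0$, and $\sigma_1-\sigma_0$ has the sign of $\delta-4$. If $\delta\le4$, then $\sigma_n<\sigma_0$ for all $n\ge2$.*

**Proof.** By (2.1) we have $a_ns^n\le F_\lambda(s)^k=O\big(\log^k\frac1{1-s}\big)$ as $s\uparrow1$. Taking $s=1-\frac1n$ gives $a_n=O(\log^kn)$. Since $I(\kappa_n)=O(n^{-1/2})$, we obtain $\sigma_n\to0$.

In the rest of the proof we work with formal series in $q$. Put $s=q^2$ and $Z=\frac12(q+q^{-1})$, and let a prime denote $\partial_Z$. For $\mu>0$ let
$$G_\mu=\frac{\Gamma(\mu)}{\Gamma(\mu+\frac12)}\,q^\mu F_\mu(q^2)=\pi^{-1/2}Q_{\mu-1}(Z),$$
where $Q_\ell$ is the Legendre function of the second kind. With $\Lambda=\partial_Z(Z^2-1)\partial_Z$ we have
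$$\Lambda G_\mu=\mu(\mu-1)G_\mu,\qquad-ZG_\mu'=\mu G_\mu+\sum_{m\ge1}(2\mu+4m-1)G_{\mu+2m}.\tag{3.1}$$
The second formula follows from $Q_{\ell+1}'-ZQ_\ell'=(\ell+1)Q_\ell$ and $Q_{\ell+1}'-Q_{\ell-1}'=(2\ell+1)Q_\ell$. We put
$$g=q^\lambda F_\lambda(q^2),\qquad\Omega=\kappa(\kappa-3)-\Lambda-2Z\partial_Z .$$

*Step 1: There is a constant $C>0$ such that $\Omega(g^k)=C\sum_{n\geq1}(2\kappa_n-1)\beta_nG_{\kappa_n}$ with*
$$\beta_n=2\sum_{m<n}(2\kappa_m-1)(\sigma_m-\sigma_n).\tag{3.2}$$

By (2.1) and the definition of $\sigma_n$ we have $g^k=C\sum_n(2\kappa_n-1)\sigma_nG_{\kappa_n}$ with $C>0$. Then (3.1) gives
$$\beta_n=2\sum_{m<n}(2\kappa_m-1)\sigma_m-\big(\kappa_n(\kappa_n-3)-\kappa(\kappa-3)\big)\sigma_n .$$
The bracket equals $2n(2\kappa+2n-3)=2\sum_{m<n}(2\kappa_m-1)$, which proves (3.2).

*Step 2: With $\ell=k-1$ we have $\Omega(g^k)=k\,g^{k-2}B$, where*
$$B=\lambda(\ell\lambda-2)g^2-Z(g^2)'-\ell\big(\tfrac12\Lambda-\lambda(\lambda-1)\big)(g^2).$$

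This follows from
$$\Lambda(g^j)=j\lambda(\lambda-1)g^j+j(j-1)g^{j-2}(Z^2-1)g'^2,$$
used for $j=k$ and for $j=2$.

*Step 3: We have $B=\sum_{n\ge1}(4\lambda+4n-1)b_nG_{2\lambda+2n}$, where $b_1$ has the sign of $4-\delta$. If $\delta\le4$, then $b_n>0$ for all $n\ge2$.*

By Lemma II.3 we have $g^2=\sum_n\alpha_nG_{2\lambda+2n}$ with $\alpha_n>0$. For $n\ge1$ put
$$\gamma_n=\frac{\alpha_n}{4\lambda+4n-1},\qquad \eta_n=(4\lambda+2n-1)\gamma_n ,$$
and put $\eta_0=\alpha_0$. All these numbers are positive. By (3.1), $G_{2\lambda}$ does not occur in $B$, and
$$b_n=\sum_{m<n}\alpha_m-n\gamma_n\big(\ell(4\lambda+2n-1)-2\big).$$
Set $b_0=0$ and $y=n+\lambda$. Formula (2.4) with $h=\frac12$ gives, for $n\geq0$,
$$(n+1)\gamma_{n+1}=\eta_n\,\frac{(2n+1)\,y^2}{(2y+1)^2(y+\lambda)} .$$
Consequently
$$\begin{aligned}b_{n+1}-b_n&=\eta_n\left(1+\ell n-\frac{(2n+1)\,y^2\big(\ell(4\lambda+2n+1)-2\big)}{(2y+1)^2(y+\lambda)}\right)\\&=\eta_n\,\frac{(4y+1)\,(2y^2+y+\lambda-\ell\lambda^2)}{(2y+1)^2(y+\lambda)} .\end{aligned}$$
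For the last equality use $n(y+\lambda)=y^2-\lambda^2$ and $(2n+1)(4\lambda+2n+1)=(2y+1)^2-4\lambda^2$. The factor $2y^2+y+\lambda-\ell\lambda^2$ is strictly increasing in $n$. At $n=0$ it equals $\lambda(2-(k-3)\lambda)=\frac\lambda2(4-\delta)$. This proves Step 3.

*Step 4: Conclusion.*

By Lemma II.3, multiplication by $g^{k-2}$ takes $G_{2\lambda+2n}$ to a non-negative combination of the $G_{\kappa_m}$ with $m\ge n$, and the coefficient of $G_{\kappa_n}$ is positive. Hence $\beta_1$ has the sign of $b_1$. If $\delta\le4$, then also $\beta_n>0$ for all $n\ge2$.

The weights $2\kappa_m-1$ in (3.2) are positive, since $p\lambda>1$. So $\sigma_0-\sigma_1$ has the sign of $4-\delta$. If $\delta\le4$ and $n\ge2$, then $\sigma_n$ is strictly less than a weighted mean of $\sigma_0,\dots,\sigma_{n-1}$. Induction gives $\sigma_n<\sigma_0$. ∎

## IV. The sharp inequalities

In this final section we determine the pure tensors in $\overline V$ and prove the main theorem. Then we pass to solutions with both signs of frequency. We write $f_c=f_c^\lambda$.

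### The maximizers

The spaces $\overline V_n$ are $G$-invariant, being closures of submodules of analytic vectors. Hence so is the right hand side of (2.3).

**Lemma IV.1.** *Let $0\ne f\in\mathcal H_\lambda$.*

(i) *Suppose that $d\ge2$ or $k\ge3$. Then $f^{\otimes k}\in\overline V$ if and only if $f$ is a multiple of $\pi_\lambda(g)f_c$ for some $g\in G$ and $|c|<1$.*

(ii) *If $d=1$, $k=2$ and $f\otimes f\in\overline V_0$, then $f$ is a multiple of some $K_\zeta$.*

**Proof.** The "if" part of (i) is Proposition II.1(ii).

For the other assertions, note that $K_\zeta/\|K_\zeta\|\to0$ weakly as $\zeta\to\partial D$. So $|f(\zeta)|/\|K_\zeta\|$ attains a positive maximum in $D$. After applying an element of $G$ and a scalar, we may assume that the maximum is at $0$ and that $f(0)=1$. Since $\|K_\zeta\|=1+O(|\zeta|^2)$, all first derivatives of $f$ vanish at $0$.

(i) Let $d\ge2$. Consider the trace-free part of the matrix
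$$\lambda^2f^{k+1/\lambda}\,\partial_i\partial_j(f^{-1/\lambda})=f^{k-2}\big((\lambda+1)\,\partial_if\,\partial_jf-\lambda f\,\partial_i\partial_jf\big).$$
It has the form $\mathcal D(f^{\otimes k})$, where $\mathcal D$ is a homogeneous constant coefficient operator followed by restriction to the diagonal.

The Hessian of $\nu_{t,x}^{-1/\lambda}$ is a scalar matrix, so $\mathcal D$ kills $\nu_{t,x}^{\otimes k}$. By homogeneity it kills $V$. The homogeneous components of $f^{\otimes k}$ lie in $V$, so the Hessian of $f^{-1/\lambda}$ is scalar near $0$. As $d\ge2$, this scalar is constant, and therefore $f^{-1/\lambda}=1+c\,w\cdot w$.

For $d=1$ and $k\ge3$ we argue in the same way with $f^{k+1/\lambda}(f^{-1/\lambda})'''$, which is a differential polynomial of degree $k$ in $f$. In both cases $f=f_c$, and $|c|<1$ by (1.1).

(ii) Here $K_\zeta=(1-\bar\zeta w)^{-2\lambda}=\exp(\bar\zeta R_1)1$. So $V_0$ is spanned by the homogeneous components of the $K_\zeta\otimes K_\zeta$. The same argument, applied to $f^{2+1/(2\lambda)}(f^{-1/(2\lambda)})''$, shows that $f^{-1/(2\lambda)}$ is affine. Hence $f=1=K_0$. ∎

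**Theorem IV.2.** (The sharp Strichartz inequality) *Let $p=2k\ge4$ be even, $(d-1)p\le2(d+1)$ and $p\lambda>d$. Put $\delta=(d(p-2)-4)\lambda$. Then the following assertions hold:*

(i) *If $\delta<4$, or if $d=1$ and $\delta=4$, then $S=S_0$, and the maximizers are exactly the coherent states.*

(ii) *If $d\ge2$ and $\delta=4$, that is $(d,p,\lambda)=(2,6,1)$ or $(3,4,2)$, then $S=S_0$. The maximizers are exactly the nonzero multiples of the $G$-translates of the solutions $u_{f_c}$ with $|c|<1$.*

(iii) *If $\delta>4$, then $S_0<S<\infty$. If in addition $d\ge2$, then $S=\frac1{16\pi}$ for $d=2$ and $S=\frac1{8\pi}$ for $d=3$, and there is no maximizer.*

**Proof.** By Section III the sequence $(\sigma_n)$ is bounded, so (2.3) holds and $S<\infty$.

(i), (ii) Here $\sup\sigma_n=\sigma_0=S_0$, and this value is attained by $u_1$. By (2.3), $u_f$ is a maximizer if and only if $f^{\otimes k}$ lies in the closed sum of those $V_n$ with $\sigma_n=\sigma_0$. In case (ii) this sum is $\overline V$, and Lemma IV.1(i) applies.

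In case (i) it is contained in $\overline V_0\oplus\overline V_1$. If $d=1$ and $k=2$, then $\delta<4$, the sum is $\overline V_0$, and Lemma IV.1(ii) applies. Otherwise Lemma IV.1(i) reduces us to $f=f_c$. Since $a_2>0$, the condition $P_2f_c^{\otimes k}=0$ forces $c=0$ by Proposition II.1(ii).

(iii) Let $s=|c|^2$. For $f=f_c/\|f_c\|$ the quotient in (2.3) equals $\sum_n\sigma_n\omega_n(s)$, where
$$\omega_n(s)=\frac{a_ns^nF_{\kappa_n}(s)}{F_\lambda(s)^k},\qquad\sum_n\omega_n(s)=1 .$$
As $s\to0$ we have $\omega_0=1-a_1s+O(s^2)$ and $\omega_1=a_1s+O(s^2)$. Since $\sigma_1>\sigma_0$, it follows that $S>S_0$.

Now let $d\ge2$, and let $\sigma_\infty$ be the limit of the strictly increasing sequence $(\sigma_n)$. By (2.3) the quotient is strictly less than $\sigma_\infty$ for every $f$. On the other hand, each $F_\mu(s)$ is asymptotic to a positive multiple of $(1-s)^{1-d}$ as $s\uparrow1$. So $\omega_n(s)\to0$ for each $n$, and hence $\sum\sigma_n\omega_n(s)\to\sigma_\infty$. Thus $S=\sigma_\infty$, whose value is given in Proposition III.1. ∎

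**Remark IV.3.** (a) In case (ii) we have $\lambda=d-1$ and
$$u_{f_c}(t,x)=\big(\langle x\rangle^2(e^{it}+ce^{-it})^2-4c\big)^{-(d-1)/2}.$$
Indeed, the coefficients of $c^m$ on both sides are smooth radial solutions of frequency $\lambda+2m$. At $x=0$ both sides equal $e^{-i\lambda t}F_\lambda(ce^{-2it})$.

(b) For positive frequency waves on Minkowski space one has $N(u)=2\|u(0)\|^2_{\dot H^{1/2}}$. Foschi's sharp inequalities then read $\|u\|_6^6\le\frac1{16\pi}N(u)^3$ for $d=2$ and $\|u\|_4^4\le\frac1{8\pi}N(u)^2$ for $d=3$. These are the constants in (iii). ∎

### Solutions with both signs of frequency

A general solution has the form $v=u+\bar u'$ with $u,u'\in\mathcal E_\lambda$, and the real solutions are those with $u=u'$. For $p=4$, the vanishing of the cross terms below is a known selection rule (cf. [EN16]).

**Theorem IV.4.** *Keep the assumptions of Theorem IV.2. Suppose that $j\lambda\notin\mathbb Z$ for $1\le j\le k-2$, which is no restriction if $p=4$. Then*
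$$\|u+\bar u'\|_p^p\le2^{-k}\binom{2k}k\,S\,\big(N(u)+N(u')\big)^k ,$$
*and the constant is optimal. If $\delta\le4$, equality holds exactly for the complex multiples of the real parts of the maximizers in Theorem IV.2. If $d\ge2$ and $\delta>4$, it holds only for the zero solution.*

**Proof.** Let first $u,u'\in E_\lambda$, and expand $|v|^{2k}=(u+\bar u')^k(\bar u+u')^k$. Each term has the form $\varphi\bar\psi$. Here $\varphi$ is a product of $k+j$ elements of $E_\lambda$, $\psi$ is a product of $k-j$ elements, and $|j|\le k$.

We claim that the terms with $j\neq0$ have mean zero. By symmetry let $j>0$. For $j=k$ all frequencies are positive, and the claim is clear. For $j<k$, Proposition II.1 gives
$$\varphi\in\sum_nE_{(k+j)\lambda+2n},\qquad\psi\in\sum_mE_{(k-j)\lambda+2m},$$
where only $m=0$ occurs if $j=k-1$. By our assumption no parameter occurs in both sums. So $(\varphi|\psi)=0$ by Proposition I.4.

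Put $X=N(u)$ and $Y=N(u')$. By the claim and Hölder's inequality,
$$\|v\|_p^p=\sum_{a=0}^k\binom ka^2\|u^au'^{\,k-a}\|_2^2\le S\sum_{a=0}^k\binom ka^2X^aY^{k-a}.\tag{4.1}$$
This extends to $\mathcal E_\lambda$ by density. The last sum is the mean over $\theta$ of $(X+Y+2\sqrt{XY}\cos\theta)^k$. It is therefore at most $2^{-k}\binom{2k}k(X+Y)^k$, with equality only for $X=Y$. The choice $u'=u$ shows that the constant is optimal.

If equality holds and $v\ne0$, then $X=Y$ and every term of (4.1) is extremal. In particular $u=u_f$ and $u'=u_{f'}$ are maximizers, which is impossible if $d\ge2$ and $\delta>4$. If $\delta\le4$, then $S=\sup\sigma_n$, so (2.2) and the term $a=1$ give $f\otimes f'^{\,\otimes(k-1)}\in\overline V$. As $\overline V$ consists of symmetric tensors, $f'=e^{2i\theta}f$ for some real $\theta$. Thus $v=2e^{-i\theta}\operatorname{Re}(e^{i\theta}u)$. The converse follows from (4.1). ∎

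**Problems.** (a) Is $(d(p-2)-4)\lambda\le4$ still the criterion for $S=S_0$ when $p$ is not an even integer? At the exponent $p=2(d+1)/(d-1)$ this condition reads $\lambda\le d-1$.

(b) Determine $S$ for $d=1$ and $(p-6)\lambda>4$.

(c) Find the constant in Theorem IV.4 for the excluded values of $\lambda$. ∎

## Appendix

### A. Proof of Lemma II.3

We continue the formula from a lattice of integral parameters, as is done for formal dimensions in [Kr01, Th. IV.15]. Here rationality takes the place of the identity criterion used there.

Fix $j$. The coefficient of $s^j$ on either side is a rational function of $(\lambda,\mu)$. It therefore suffices to compare the two at $(\lambda,\mu)=(-l,-m)$ for all integers $l,m\ge2j$. With $Z=\frac12(q+q^{-1})$, the Gegenbauer polynomials are
$$C_m^h(Z)=\frac{(h)_m}{m!}\,q^{-m}F_{-m}(q^2),$$
where the series terminates. Put $r=l+m$. Dougall's formula [AAR99, Th. 6.8.2] states that
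$$C_l^hC_m^h=\sum_{n=0}^{\min(l,m)}\frac{(r+h-2n)\,(h)_n(h)_{l-n}(h)_{m-n}(2h)_{r-n}\,(r-2n)!}{(r+h-n)\,n!\,(l-n)!\,(m-n)!\,(h)_{r-n}(2h)_{r-2n}}\,C^h_{r-2n}.$$
We have
$$\frac{m!\,(h)_{m-n}}{(m-n)!\,(h)_m}=\frac{(-m)_n}{(1-m-h)_n},\qquad\frac{(h)_{r-2n+1}}{(h)_{r-n+1}}\,\frac{(2h)_{r-n}}{(2h)_{r-2n}}=\frac{(n-r-2h+1)_n}{(n-r-h)_n}.$$
So Dougall's formula becomes $F_{-l}F_{-m}=\sum_na_n(-l,-m)\,s^nF_{-r+2n}$, as required. The positivity of $a_n(\lambda,\mu)$ is clear from $\lambda,\mu>\max(0,h-1)$. ∎
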